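\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\hocolim}{\operatorname*{hocolim}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uZ}{\underline{\mathbb{Z}}}
\newcommand{\uk}{\underline{k}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
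\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\mm}{/\!/}

\title[The integer-graded Steenrod algebra of a finite group]{Constant spectral Mackey functors and the integer-graded Steenrod algebra of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any finite group. We build the $\mathbb{E}_1$-ring spectrum $R_G$, whose modules are the constant spectral $G$-Mackey functors, from explicit cells indexed by elementary abelian sections of $G$.

For each prime $p$ dividing $|G|$, we show that the $\Z$-graded $G$-equivariant mod $p$ Steenrod algebra is a square-zero extension of the exterior algebra on the Bockstein by a free bimodule. We express the ranks of this bimodule through the homology of finite categories, and give them in closed form for all abelian $p$-groups. This extends results of Pan for cyclic $p$-groups.
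\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A genuine $G$-spectrum is a \emph{constant spectral $G$-Mackey functor} if all restriction maps between its categorical fixed points are equivalences. Pan \cite[Theorem 1.2]{Pan} showed that, for each finite group $G$, these objects are the modules over an $\mathbb{E}_1$-ring spectrum $R_G$. The basic example is the Eilenberg--MacLane spectrum $\underline{\mathbb{F}}_p$. Its endomorphisms form the $\Z$-graded equivariant Steenrod algebra
\[\A_G^*=[\underline{\mathbb{F}}_p,\Sigma^*\underline{\mathbb{F}}_p]^G.\]

For $G=C_{p^n}$, Pan identified $R_G$ with the free $\mathbb{E}_1$-algebra on an explicit $\mathbb{E}_0$-algebra and deduced a complete description of the ring $\A_G^*$ \cite[Theorems 1.3 and 1.6]{Pan}. The additive structure for $C_p$ is due to Caruso \cite{Car}. Pan's method relies on the subgroups of $C_{p^n}$ forming a chain, which leaves the following question.

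\begin{ques}
What are $R_G$ and $\A_G^*$ for an arbitrary finite group $G$?
\end{ques}

We first give a presentation of $R_G$. For a map of spectra $Z\to R$ to an $\mathbb{E}_1$-ring, let $R\mm Z$ be the $\mathbb{E}_1$-ring obtained by coning off this map. The spectra $Z_{K,H}$ below are defined in Construction~\ref{con:cells}.

\begin{thm}\label{thm:ring}
For every finite group $G$, there is a sequence of $\mathbb{E}_1$-rings
\[\mathbb{S}=R_0\to R_1\to\dots\to R_s=R_G,\qquad R_i=R_{i-1}\mm Z_{K_i,H_i}.\]
Here $(K_i,H_i)$ runs through the conjugacy classes of pairs $K\triangleleft H\leq G$ in which $H$ has prime power order and $H/K$ is nontrivial and elementary abelian. Moreover, $R_G$ is connective, $\pi_0R_G=\Z$, and $\mathbb{S}[|G|^{-1}]\to R_G[|G|^{-1}]$ is an equivalence.
\end{thm}

The last sentence confirms the expectation in \cite[Remark 4.9]{Pan}. The attaching maps are constructed inductively. In contrast to the cyclic case, $R_G$ need not be free on an $\mathbb{E}_0$-algebra (Corollary~\ref{cor:notfree}).

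Freeness is the input to Pan's computation of products in $\A^*_{C_{p^n}}$. Our main theorem shows that the resulting ring structure nevertheless persists for all finite groups. For $d\geq2$, let $\cN_G(d)$ be the nerve of the category of orbits $(G\times\Sigma_d)/\Gamma$ such that $\Gamma\cap\Sigma_d$ acts intransitively on $\{1,\dots,d\}$. Let $\Lambda=\mathbb{F}_p\{1,\beta\}$ be the exterior algebra on the Bockstein, and let $\A^*$ be the classical Steenrod algebra.

\begin{thm}\label{thm:main}
Let $G$ be a finite group of order divisible by $p$, and let $I_G=\A_G^{\geq2}$.
\begin{itemize}
\item[(1)] We have $\A_G^*=\Lambda\oplus I_G$, the ideal $I_G$ is the kernel of $\A_G^*\to\A^*$, and
\[I_G\cdot I_G=0.\]
\item[(2)] The $\Lambda$-bimodule $I_G$ is free, with a finite number $r_j$ of generators in each degree $j$.
\item[(3)] For $n\geq1$, the groups $\tilde H_*(\cN_G(p^n);\Z_{(p)})$ are $\mathbb{F}_p$-vector spaces, and
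\[r_j=\sum_{n=1}^{j-1}\dim_{\mathbb{F}_p}\tilde H_{j-1}(\cN_G(p^n);\Z_{(p)}).\]
\end{itemize}
\end{thm}

If $p\nmid|G|$, then $\A_G^*=\A^*$, so the hypothesis is necessary for (1). For abelian $p$-groups we evaluate the ranks. Let $\mu$ be the M\"obius function of the subgroup lattice, let $\rk$ be the minimal number of generators, and let $\A(t)$ be the Poincar\'e series of $\A^*$.

\begin{thm}\label{thm:abelian}
Let $G$ be an abelian $p$-group of rank $r\geq1$. Then
\[(1+t)^2\sum_jr_jt^j=(-t)^r\big(\A(t)\,\Xi_G(t)-1-t\big),\]
where
\[\Xi_G(t)=\sum_{H\leq G}\ \sum_{K,K'\leq H}\frac{\mu(K,H)\,\mu(K',H)\,(-t)^{\rk(H/K')}}{(1-t)^{\rk(G/K\times_{G/H}G/K')}}.\]
\end{thm}

For nonabelian groups we do not have a closed formula. There, Theorem~\ref{thm:main} determines the ring $\A_G^*$ in terms of the homology of the spaces $\cN_G(p^n)$.

The proof of Theorem~\ref{thm:main} starts from the symmetric power filtration of $\uZ$. This expresses operations through the cohomology of the orbit spaces $(B_GV)/G$, where $V$ is an elementary abelian $p$-group and $B_GV$ is its equivariant classifying space. The main new step is Theorem~\ref{thm:products}, which says that products of reduced classes on these orbit spaces vanish.

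\begin{rem}
The use of symmetric powers follows Mitchell--Priddy \cite{MP} and, equivariantly, Schwede \cite{Sch} and Sankar \cite{San}. For $p$-groups, Sankar splits $\underline{\mathbb{F}}_p\otimes\underline{\mathbb{F}}_p$ into Steinberg summands. We use his theorem only for Theorem~\ref{thm:abelian}. For Theorem~\ref{thm:main}, a coarser splitting suffices, and we prove it for all finite groups by classical arguments.

We do not treat the $RO(G)$-grading. For that, see \cite{HK,SW,HKSZ} for groups of prime order, \cite{HH} for cyclic $2$-groups, and \cite{BWZZ} for operations for general groups.
\end{rem}

\medskip
\noindent\textbf{Notation and convention.}
We write $k=\mathbb{F}_p$. Homology and cohomology have coefficients in $k$ unless others are shown. Vector spaces denoted by $V,W,T,N$ are finite-dimensional over $k$. We omit $\Sigma^\infty$ for based $G$-spaces $Z$, and we use the identification $\uk^*(Z)=\tilde H^*(Z/G)$. Posets are identified with their nerves, and the empty poset has $\tilde H_{-1}=k$.

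The space $B_GV=E_GV/V$ is the quotient of the universal $(G\times V)$-space for the family of subgroups meeting $V$ trivially. We give it a $G$-fixed base point, and we put
\[X_G(V)=(B_GV)/G.\]

\section{The structure ring $R_G$ for finite groups}

In this section, we prove Theorem~\ref{thm:ring} by adding one conjugacy class of subgroups at a time.

\begin{con}\label{con:cells}
For $e\neq H\leq G$, let $\cP_H$ be the family of proper subgroups of $H$. The Weyl group $W_GH$ acts on $B\cP_H=E\cP_H/H$, and we put
\[\tilde B_H=\mathrm{fib}(\Sigma^\infty_+B\cP_H\to\mathbb{S})\in\Sp^{BW_GH}.\]
For $K<H$, let $\Delta(K,H)$ be the unreduced suspension of the poset of subgroups strictly between $K$ and $H$. With $N(K,H)=N_GK\cap N_GH$, we define
\[Z_{K,H}=\big(\tilde B_H\otimes\Delta(K,H)\big)_{hN(K,H)/K}.\]
For $G=C_{p^n}$, the nonzero $Z_{K,H}$ are the summands of the spectrum $\tilde R_{C_{p^n}}$ of \cite{Pan}.
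\end{con}

\begin{lem}\label{lem:cells}
The spectrum $Z_{K,H}$ is $1$-connective and vanishes after inverting $|G|$. It is zero unless $H$ has prime power order and $K$ contains the Frattini subgroup $\mathrm{Fr}(H)$.
\end{lem}

\begin{proof}
The space $B\cP_H$ is connected. For $J<H$, the space $E\cP_H/J$ is contractible, so the transfer shows that $[H:J]$ kills $\tilde H_*(B\cP_H;\Z)$. This gives the first sentence. Taking $J$ to be the Sylow subgroups shows that $\tilde B_H=0$ unless $|H|$ is a prime power. If $K\not\supseteq\mathrm{Fr}(H)$, then the inequalities $J\leq J\,\mathrm{Fr}(H)\geq K\,\mathrm{Fr}(H)$ contract the poset defining $\Delta(K,H)$.
\end{proof}

For a family $\cF$, let $O_\cF$ be its orbit category. Let $\Sp_G^\cF$ be the quotient of $\Sp_G$ by the objects $X$ with $X^K=0$ for all $K\in\cF$. Define
\[\cC_\cF=\Sp\times_{\Fun(O_\cF^{\mathrm{op}},\Sp)}\Sp_G^\cF,\]
using the constant diagram functor. For $\cF=\{e\}$ this is $\Sp$, and for the family of all subgroups it is $\Mod_{R_G}(\Sp)$. We use the same letter for an object of $\cC_\cF$ and its image in $\Sp$.

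Suppose that $\cF'$ is a family obtained from $\cF$ by adding the conjugacy class of one subgroup $H\neq e$. Put
\[LX=(E\cF_+\otimes X)^H,\qquad MX=F(E\cF_+,X)^H,\qquad DX=(\tilde B_H\otimes LX)_{hW_GH}.\]
The next lemma is a form of isotropy separation. It plays the role of \cite[Theorem 1.4]{Pan}, and a general obstruction theory of this type is announced in \cite[Section 3]{Pan}.

\begin{lem}\label{lem:glue}
There is a natural map $DX\to X$ on $\cC_\cF$ such that $\cC_{\cF'}$ is the category of objects $X\in\cC_\cF$ equipped with a null homotopy of this map.
\end{lem}

\begin{proof}
The functor $(-)^H$ identifies the kernel of $\Sp_G^{\cF'}\to\Sp_G^\cF$ with $\Sp^{BW_GH}$. The resulting recollement (see \cite{Gla}) describes $\Sp_G^{\cF'}$ as the category of objects $X\in\Sp_G^\cF$ together with a map $\Phi^HX\to\mathrm{cof}(LX\to MX)$ in $\Sp^{BW_GH}$. By stability, this datum is equivalent to a factorization
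\[LX\to X^H\to MX\]
of the canonical map. Similarly, an extension of the underlying diagram from $O_\cF^{\mathrm{op}}$ to $O_{\cF'}^{\mathrm{op}}$ is an object mapping to the value $MX$ of the right Kan extension. The forgetful functor retains the arrow $X^H\to MX$.

For $X\in\cC_\cF$, we have $MX=F(\Sigma^\infty_+B\cP_H,X)$. The constant extension is the map $X\to MX$, whose cofiber is $F(\tilde B_H,X)$. So a lift of $X$ to $\cC_{\cF'}$ is an equivariant null homotopy of $LX\to F(\tilde B_H,X)$. Since $W_GH$ acts trivially on $X$, this map is adjoint to a map $DX\to X$.
\end{proof}

\begin{lem}\label{lem:filter}
The functor $D$ on $\cC_\cF$ has a finite filtration with layers $X\mapsto Z_{K,H}\otimes X$, one for each $N_GH$-conjugacy class of subgroups $K<H$.
\end{lem}

\begin{proof}
In the definition of $LX$, we may replace $E\cF$ by the universal $N_GH$-space $E$ for the proper subgroups of $H$. Filter $E_+$ by orbit type. The layer for $K$ is induced from the based free $N(K,H)/K$-complex $E^K/E^{>K}$. Its Borel homotopy type is $\Delta(K,H)$, since $E^J$ is contractible for $J<H$ and empty otherwise.

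For any based free $N(K,H)/K$-complex $Y$, there is a natural equivalence
\[\Big(\tilde B_H\otimes\big(\mathrm{Ind}_{N(K,H)}^{N_GH}Y\otimes X\big)^H\Big)_{hW_GH}\simeq(\tilde B_H\otimes Y\otimes X^K)_{hN(K,H)/K}.\]
Indeed, both sides preserve colimits in $Y$. On the free orbit, the Wirthm\"uller isomorphism identifies them, compatibly with the automorphisms of the orbit. Finally, an object of $\cC_\cF$ comes with an identification of $X^K$ with $X$ carrying the trivial action.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
By definition, $R\mm Z$ is the pushout of $R\leftarrow\mathrm{Free}(Z)\to\mathbb{S}$, where the second map is zero on $Z$. Passing to modules turns pushouts of $\mathbb{E}_1$-rings into pullbacks of categories over $\Sp$ \cite[Theorem 4.8.5.11]{HA}. Hence an $(R\mm Z)$-module is an $R$-module $X$ with a null homotopy of $Z\otimes X\to X$. Also, natural maps $Z\otimes X\to X$ on $R$-modules correspond to maps $Z\to R$, by the Yoneda lemma.

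Choose the null homotopy of Lemma~\ref{lem:glue} one filtration step at a time. Once it is chosen on one step, the map from the next step descends to a natural map $Z_{K,H}\otimes X\to X$. Extending the null homotopy amounts to choosing a null homotopy of that map. So each step replaces the current ring $R$ by $R\mm Z_{K,H}$. Induction on $\cF$ gives the sequence, and Lemma~\ref{lem:cells} tells us which cells can be omitted.

By the same lemma, each $\mathrm{Free}(Z_{K,H})$ is connective, has $\pi_0=\Z$, and agrees with $\mathbb{S}$ after inverting $|G|$. The class of $\mathbb{E}_1$-rings with these three properties is closed under pushouts.
\end{proof}

\section{A splitting by symmetric powers}

In this section, we express equivariant Steenrod operations through cohomology classes on the spaces $X_G(V)$.

We use the equivariant Dold--Thom theorem \cite{LF,dS} in the following form. For a based $G$-CW complex $Z$, the spaces $\tilde\Z[S^U\wedge Z]$ form an $\Omega$-$G$-spectrum representing $\uZ\otimes Z$, naturally in $Z$. Therefore, applying $\tilde\Z[-]$ levelwise to a $G$-spectrum with $G$-CW levels computes its tensor product with $\uZ$. Moreover, $\uZ$ is represented by the infinite symmetric powers $\SP^\infty(S^U)$; see also \cite{Sch}.

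Let $\cU$ be a complete $G$-universe, and let $\nu_d$ be the reduced permutation representation of $\Sigma_d$. Put
\[S_d=S^{\cU\otimes\nu_d},\qquad Y_d=S_d/\Sigma_d,\qquad Y=S_p/C_p.\]
Thus $Y_1=S^0$. For $d\geq2$, the unit sphere of $\cU\otimes\nu_d$ is universal for the subgroups $\Gamma\leq G\times\Sigma_d$ with $\Gamma\cap\Sigma_d$ intransitive \cite[Proposition 1.11]{Sch}. Consequently,
\begin{equation}\label{eq:susp}
Y_d/G\simeq\Sigma\cN_G(d),\qquad Y\simeq\Sigma B_GC_p.
\end{equation}

\begin{lem}\label{lem:dold}
As a module over the left factor, $\uZ\otimes\uZ\simeq\bigoplus_{d\geq1}\uZ\otimes Y_d$.
\end{lem}

\begin{proof}
Filter the right factor by the spectra $\SP^d=\{\SP^d(S^U)\}$. Since
\[(S^U)^{\wedge d}/\Sigma_d\cong S^U\wedge(S^{U\otimes\nu_d}/\Sigma_d),\]
the layer $\SP^d/\SP^{d-1}$ is equivalent to $Y_d$. Following Dold \cite{Dol}, consider the map
\[(S^U)^{\wedge d}/\Sigma_d\to\tilde\Z[\SP^d(S^U)],\qquad [x_1,\dots,x_d]\mapsto\sum_{J\subseteq\{1,\dots,d\}}(-1)^{d-|J|}\Big[\sum_{j\in J}x_j\Big].\]
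It is well defined, because the terms cancel in pairs if some $x_j$ is the base point. It is natural for based maps, so it gives a map of $G$-spectra $Y_d\to\uZ\otimes\SP^d$. The composite to $\uZ\otimes Y_d$ is the unit. Its $\uZ$-linear extension is therefore a section of $\uZ\otimes\SP^d\to\uZ\otimes Y_d$.
\end{proof}

\begin{lem}\label{lem:sylow}
\begin{itemize}
\item[(1)] The module $\uZ_{(p)}\otimes Y_d$ is zero unless $d$ is a power of $p$. For $d=p^n$ with $n\geq1$, it is a retract of $\uZ_{(p)}\otimes Y^{\wedge n}$, and hence of $\uZ_{(p)}\otimes\Sigma^nB_G(k^n)$.
\item[(2)] For $n\geq1$, the groups $\tilde H_j(Y_{p^n}/G;\Z_{(p)})$ are finite, killed by $p$, and zero for $j\leq n$.
\end{itemize}
\end{lem}

\begin{proof}
Let $P_d\leq\Sigma_d$ be a Sylow $p$-subgroup. Summing over cosets gives a $G$-map $Y_d\to\tilde\Z[S_d/P_d]$, whose composite to $\tilde\Z[Y_d]$ is $[\Sigma_d:P_d]$ times the unit. So $\uZ_{(p)}\otimes Y_d$ is a retract of $\uZ_{(p)}\otimes S_d/P_d$. If $d$ is not a power of $p$, then $\nu_d^{P_d}\neq0$, and $S_d$ is $(G\times P_d)$-contractible.

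For $d=p^n$, put $d'=p^{n-1}$ and $Z=S_{d'}/P_{d'}$. We have $P_d=P_{d'}\wr C_p$ and $\nu_d=\nu_p\oplus\nu_{d'}^{\oplus p}$, so
\[S_d/P_d=(S_p\wedge Z^{\wedge p})/C_p.\]
The diagonal $S_p\wedge Z\to S_p\wedge Z^{\wedge p}$ is a $(G\times C_p)$-equivalence. Indeed, it is a homeomorphism on the fixed points of subgroups containing $C_p$, and the fixed points of $S_p$ under all other subgroups are contractible. By induction, $S_d/P_d\simeq Y^{\wedge n}$. By \eqref{eq:susp}, this is a stable retract of $\Sigma^n((B_GC_p)^{\times n})=\Sigma^nB_G(k^n)$, which proves (1).

The space $X_G(k^n)$ is the nerve of a finite connected category, so it is connected and of finite type. It remains to see that $p$ kills $\tilde H_*(Y^{\wedge n}/G;\Z)$. The space $Y^{\wedge n}/G$ is the quotient by $C_p$ of $(S_p\wedge Y^{\wedge(n-1)})/G$. The latter is contractible because $S_p$ is $G$-contractible, so the transfer gives the claim.
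\end{proof}

For $x\in\tilde H^b(X_G(V))=\uk^b(B_GV)$, let $\hat x\colon\uk\otimes B_GV\to\Sigma^b\uk$ be its $\uk$-linear extension.

\begin{cor}\label{cor:factor}
We have $\A_G^*=\Lambda\oplus I_G$. Up to suspension, every homogeneous $\theta\in I_G$ is a finite sum of composites $\hat x\circ\gamma$, where $\gamma\colon\uk\to\Sigma^a\uk\otimes B_GV$ is a map of $G$-spectra and $x\in\tilde H^*(X_G(V))$. Here $a$ and $V$ depend on the summand.
\end{cor}

\begin{proof}
Since $\uk=\uZ/p$, the two lemmas give an equivalence of $\uk$-modules
\[\uk\otimes\uk\simeq\bigoplus_{n\geq0}(\uk\oplus\Sigma\uk)\otimes Y_{p^n}.\]
The ring $\A_G^*$ consists of the $\uk$-linear maps from this module to suspensions of $\uk$. The term $n=0$ contributes one class in each of the degrees $0$ and $1$. A term with $n\geq1$ contributes only in degrees greater than $n$. So the linear extension of $\theta$ is supported on finitely many terms with $n\geq1$, and Lemma~\ref{lem:sylow}(1) applies to each.
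\end{proof}

\section{Products on orbit spaces of equivariant classifying spaces}

The goal of this section is the following vanishing theorem.

\begin{thm}\label{thm:products}
Let $G$ be a finite group of order divisible by $p$, and let $x\in\tilde H^*(X_G(V))$ and $x'\in\tilde H^*(X_G(V'))$.
\begin{itemize}
\item[(1)] The pullback of $x$ along the quotient map $BV\simeq B_GV\to X_G(V)$ is zero.
\item[(2)] The pullback of $x\times x'$ along $X_G(V\oplus V')\to X_G(V)\times X_G(V')$ is zero.
\end{itemize}
\end{thm}

We will model the map in (2) by maps of finite posets and apply acyclic models. We begin with a connectivity lemma. For subspaces $A,B\leq N$, consider the poset of subspaces
\[\cT(N;A,B)=\{M\leq N: M+A=N,\ M\cap B=0\}.\]
Such posets are variants of the Tits building; see \cite{Oka} for related sphericity results. We prove the statement that we need.

\begin{lem}\label{lem:tits}
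We have $\tilde H_i(\cT(N;A,B))=0$ for $i<\dim A-\dim B$.
\end{lem}

\begin{proof}
Put $\cT=\cT(N;A,B)$ and $d=\dim A-\dim B$. We may assume $d\geq0$, and we induct on $\dim N-\dim B$. If $A=N$, then $\cT$ has a least element. Otherwise $A$ and $B$ are both proper, and we choose $e\notin A\cup B$. Put
\[\cT'=\cT(N;A,B+ke),\qquad \cT_b=\{M\in\cT:e+b\in M\}\quad(b\in B).\]
These sets partition $\cT$, and each $\cT_b$ is upward closed. So $\cT$ is the union of the posets $\cT'\cup\cT_b$, glued along $\cT'$. The map $M\mapsto M+k(e+b)$ deforms $\cT'\cup\cT_b$ onto $\cT_b$. By induction, $\tilde H_i(\cT')=0$ for $i<d-1$.

We claim that $H_i(\cT'\cup\cT_b,\cT')=0$ for $i<d$. If $e+b\notin A$, then $\cT_b$ is a poset of the same type in $N/k(e+b)$, with the same $d$. So $\tilde H_i(\cT_b)=0$ for $i<d$ by induction, and the claim follows. If $e+b\in A$, choose a hyperplane $N'$ containing $B$ but not $e$. Then $M\mapsto M\cap N'$ is a section of $\cT'\to\cT_b$. Hence $H_i(\cT'\cup\cT_b,\cT')$ injects into $\tilde H_{i-1}(\cT')$, and the claim follows again.

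By excision, $H_i(\cT,\cT'\cup\cT_0)=0$ for $i<d$. Since $e\notin A$, we also have $\tilde H_i(\cT'\cup\cT_0)=\tilde H_i(\cT_0)=0$ in this range.
\end{proof}

\begin{con}\label{con:marked}
Consider tuples $(S;s_0,\dots,s_m)$, where $S$ is a transitive $(G\times V)$-set on which $V$ acts freely, and $s_i\in S$. Between two such tuples there is at most one equivariant map preserving the marked points. So their isomorphism classes form a poset $\cO_m(V)$, and $[m]\mapsto\cO_m(V)$ is a simplicial poset. Its realization is $\hocolim_S|S^{\bullet+1}|$. As each $|S^{\bullet+1}|$ is contractible, this is the nerve of the category of such sets $S$, which is $X_G(V)$. The map induced by a projection $V\oplus V'\to V$ is $S\mapsto S/V'$.

Let $T_m=\ker(k^{m+1}\xrightarrow{\mathrm{sum}}k)$, with basis $e_i-e_0$ for $1\leq i\leq m$. The sets $S$ whose stabilizers lie in $G$ form a downward closed subposet
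\[\cO_m^0(V)=\cO_m(0)\times\Hom(T_m,V).\]
The realization of $\cO_\bullet(0)$ is contractible, and that of $\Hom(T_\bullet,V)$ is $BV$. The inclusion $\cO^0_\bullet(V)\subseteq\cO_\bullet(V)$ realizes the map in Theorem~\ref{thm:products}(1).
\end{con}

\begin{con}\label{con:models}
Fix a vector space $W$. Let $\cJ$ be the category of pairs $(L,t)$, where $L\leq W$ and $t\colon T\to W/L$ is linear. A morphism $(L,t)\to(L',t')$ requires $L\leq L'$, and is a linear map $\alpha\colon T'\to T$ with $t'=\mathrm{pr}\circ t\circ\alpha$.

Let $Q_V(L,t)$ be the poset of pairs $(\Gamma,\tau)$ with
\[\Gamma\leq L\oplus V,\qquad\Gamma\cap V=0,\qquad\tau\colon T\to(W\oplus V)/\Gamma\ \text{ a linear lift of }t.\]
Here $(\Gamma,\tau)\leq(\Gamma',\tau')$ if $\Gamma\leq\Gamma'$ and $\tau$ projects to $\tau'$. This defines a functor $Q_V$ from $\cJ$ to posets. The condition $\Gamma\leq L$ defines a downward closed subfunctor
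\[Q_V^0=Q_0\times\Hom(T,V).\]
We embed $Q_0$ in $Q_V^0$ using the zero map $T\to V$. The poset $Q_0(L,t)$ has the greatest element $(L,t)$.
\end{con}

\begin{lem}\label{lem:conn}
At $(L,t)\in\cJ$, we have $H_0(Q_V,Q_V^0)=0$, and $H_i(Q_V,Q_0)=0$ for $i<\dim L$.
\end{lem}

\begin{proof}
Every element of $Q_V$ lies above one with $\Gamma=0$, which gives the first claim. For the second, choose a lift $\tilde t\colon T\to W$ of $t$. Then $\tau-\tilde t$ takes values in $(L\oplus V)/\Gamma$, and we send $(\Gamma,\tau)$ to the preimage of its graph in $T\oplus L\oplus V$. This is an isomorphism
\[Q_V(L,t)\cong\cT(T\oplus L\oplus V;\ L\oplus V,\ V).\]
Now apply Lemma~\ref{lem:tits} and the contractibility of $Q_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}(1)]
The map factors through $X_{C_p}(V)$, so assume $G=C_p$. Taking $W=L=G$, we have $\cO_m(V)=Q_V(L,T_m\to0)$. The map from $BV$ is induced by the natural map $\Hom(T,V)\to Q_V(L,T\to0)$ sending $\tau$ to $(L,\tau)$. By Lemma~\ref{lem:conn}, the image of $\mathrm{id}_V$ is a boundary in $C_*(Q_V,Q_0)$. By the Yoneda lemma, the chain map
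\[k[\Hom(T,V)]\to C_*(Q_V,Q_0)\]
is therefore null homotopic, naturally in $T$. Set $T=T_\bullet$ and realize.
\end{proof}

For the rest of this section, let $W=V\oplus V'$, with projection $\pi\colon W\to V$. Define a natural map $Q_0\to Q_V$ by sending $(L',t')$ to $(\Gamma,\tau)$, where $\Gamma$ is the graph of $\pi|_{L'}$ and $\tau$ is the composite
\[T\xrightarrow{t'}W/L'\xrightarrow{w\mapsto(w,\pi w)}(W\oplus V)/\Gamma.\]
Doing the same for $V'$, we get $\sigma\colon Q_0\to Q_V\times Q_{V'}$. Put
\[\partial Q=(Q_V^0\times Q_{V'})\cup(Q_V\times Q_0).\]

\begin{lem}\label{lem:acyclic}
The map of normalized chain complexes
\[\sigma_*\colon C_*(Q_0)\to C_*(Q_V\times Q_{V'},\partial Q)\]
is null homotopic, naturally on $\cJ$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:conn} and the K\"unneth formula, the homology of the target at $(L,t)$ vanishes in degrees at most $\dim L$.

A nondegenerate $j$-simplex of $Q_0(L,t)$ consists of a flag $\lambda=(L_0<\dots<L_j)$ with $L_j\leq L$, and a lift $T\to W/L_0$ of $t$. For fixed $\lambda$, such simplices correspond to morphisms to $(L,t)$ from the object
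\[o_\lambda=(L_j,\ W/L_0\to W/L_j).\]
Thus $C_j(Q_0)$ is a sum of linearized corepresentable functors, generated by universal simplices $\iota_\lambda$ at the objects $o_\lambda$.

Suppose a natural null homotopy $h$ has been defined in degrees below $j$. Then $\sigma_*\iota_\lambda-h(d\iota_\lambda)$ is a $j$-cycle in the target at $o_\lambda$. Since $j\leq\dim L_j$, it is the boundary of some chain. We take this chain as $h(\iota_\lambda)$ and extend by naturality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}(2)]
Let $\xi=(S;s_0,\dots,s_m)\in\cO_m(W)$. Let $L\leq W$ be the stabilizer of the transitive $W$-set $S/G$. There is a unique $G$-invariant $W$-map $\phi\colon S\to W/L$ with $\phi(s_0)=0$. Define $t\colon T_m\to W/L$ by $t(e_i-e_0)=\phi(s_i)$. The object $(L,t)\in\cJ$ is functorial for the order on $\cO_m(W)$ and for simplicial operators.

For a functor $Q$ from $\cJ$ to posets, form the simplicial poset of pairs $(\xi,q)$ with $q\in Q(L,t)$. Here $(\xi,q)\leq(\xi',q')$ if $\xi\leq\xi'$ and the image of $q$ is at most $q'$. Let $\|Q\|$ be its realization. By Thomason's theorem \cite{Tho}, this is the homotopy colimit of the nerves $Q(L,t)$ over all $m$ and $\xi$. Since $Q_0$ has contractible values, the projection $\|Q_0\|\to X_G(W)$ is an equivalence. Also, Lemma~\ref{lem:acyclic} shows that
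\begin{equation}\label{eq:zero}
\sigma^*\colon H^*(\|Q_V\times Q_{V'}\|,\|\partial Q\|)\to H^*(\|Q_0\|)\quad\text{is zero.}
\end{equation}

We next define $c_V\colon\|Q_V\|\to X_G(V)$. Given $\xi$ and $(\Gamma,\tau)$, put $U=(W\oplus V)/\Gamma$ and $u_i=\tau(e_i-e_0)$. Set
\[c_V(\xi,(\Gamma,\tau))=\big((S\times_{W/L}U)/W;\ [s_0,u_0],\dots,[s_m,u_m]\big).\]
Here $W$ acts diagonally, $G$ acts on $S$, and $V$ acts on $U$. The action of $G\times V$ is transitive, because $W\oplus V$ is transitive on $U$ and $G$ is transitive on the fibers of $\phi$. The action of $V$ is free, because $W$ acts freely on $S$ and $\Gamma\cap V=0$.

The map $c_V$ preserves the order. It also commutes with simplicial operators: normalizing at $s_i$ instead of $s_0$ translates $U$ by $-u_i$ and $\phi$ by $-\phi(s_i)$, which does not change the isomorphism class. Finally, $c_V$ carries $Q_V^0$ into $\cO^0_m(V)$ and $Q_0$ into $\cO_m(0)$. Define $c_{V'}$ likewise, and put
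\[c=(c_V,c_{V'})\colon\|Q_V\times Q_{V'}\|\to X_G(V)\times X_G(V').\]

If $(\Gamma,\tau)$ is the first component of a point in the image of $\sigma$, then
\[(S\times_{W/L}U)/W\to S/V',\qquad[s,(w,v)]\mapsto(v-\pi w)\cdot s\]
is a well-defined $(G\times V)$-map preserving the marked points. The same holds with $V$ and $V'$ interchanged. These inequalities of simplicial poset maps give a homotopy from $c\sigma$ to the composite
\[\|Q_0\|\xrightarrow{\simeq}X_G(W)\to X_G(V)\times X_G(V').\]

By part (1), $x$ lifts to a class relative to $\cO^0_\bullet(V)$. The reduced class $x'$ lifts to a class relative to the contractible subspace $\cO_\bullet(0)$. Hence $c^*(x\times x')$ lifts to a class relative to $\|\partial Q\|$, and \eqref{eq:zero} gives $\sigma^*c^*(x\times x')=0$.
\end{proof}

\section{The $\Z$-graded $G$-equivariant Steenrod algebra}

In this section, we deduce Theorem~\ref{thm:main} from the previous two sections.

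\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Theorem~\ref{thm:products}(1), the underlying non-equivariant map of each $\hat x$ is zero. By Corollary~\ref{cor:factor}, the ideal $I_G$ therefore maps to zero in $\A^*$. As $\Lambda$ injects into $\A^*$, the kernel is exactly $I_G$.

To prove $I_G^2=0$, by Corollary~\ref{cor:factor} it suffices to show that $\theta\circ\hat x'=0$ for $\theta\in I_G$ and $x'\in\tilde H^b(X_G(V'))$. Give $X=X_G(V')$ the trivial action, and let $q\colon B_GV'\to X$ be the quotient map. Then $\hat x'=\bar x'\circ(1\otimes q)$, where $\bar x'\colon\uk\otimes X\to\Sigma^b\uk$ is the linear extension of $x'$.

Since $X$ has trivial action and finite type, the external product is an isomorphism
\[\A_G^*\otimes\tilde H^*(X)\cong\uk^*(\uk\otimes X),\]
compatible with restriction to the trivial group. Write $\theta\circ\bar x'=\sum_i\theta_i\times y_i$, with the $y_i$ linearly independent. The left side restricts to zero because $\theta$ does. So each $\theta_i$ lies in $I_G$, and we have
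\[\theta\circ\hat x'=\sum_i\theta_i\times q^*y_i\in\uk^*(\uk\otimes B_GV').\]

Apply Corollary~\ref{cor:factor} to each $\theta_i$. The right side becomes a sum of composites of maps $\gamma\otimes1$ with linear extensions of external products
\[x\times y_i\in\uk^*(B_GV\wedge B_GV').\]
This group injects into $\uk^*(B_GV\times B_GV')=\tilde H^*(X_G(V\oplus V'))$, since the smash product is a stable retract of the product. There the classes $x\times y_i$ vanish by Theorem~\ref{thm:products}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
Let $\mathscr{B}^*=\uk^*(\uZ)$. The Bockstein is $\uZ$-linear, so Lemmas~\ref{lem:dold} and~\ref{lem:sylow} give an isomorphism of left $\Lambda$-modules
\[\mathscr{B}^{>0}\cong\bigoplus_{n\geq1}\tilde H^*(Y_{p^n}/G).\]
In particular, $\mathscr{B}^1=0$. The reduced $p$-local homology of $Y_{p^n}/G$ is killed by $p$. Its reduced mod $p$ cohomology is therefore free over $\Lambda$, with $\dim\tilde H_j(Y_{p^n}/G;\Z_{(p)})$ generators in degree $j$. By \eqref{eq:susp} and Lemma~\ref{lem:sylow}(2), the number of generators of $\mathscr{B}^{>0}$ in degree $j$ is the sum displayed in (3).

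The cofiber sequence $\uZ\xrightarrow{p}\uZ\xrightarrow{\rho}\uk\xrightarrow{\delta}\Sigma\uZ$ gives short exact sequences
\[0\to\mathscr{B}^{j-1}\xrightarrow{\delta^*}\A_G^j\xrightarrow{\rho^*}\mathscr{B}^j\to0.\]
Right multiplication by $\beta$ is $\delta^*\rho^*$. Lift a $\Lambda$-basis of $\mathscr{B}^{>0}$ to elements $\theta_i\in I_G$. Then the elements $\theta_i$, $\beta\theta_i$, $\theta_i\beta$, $\beta\theta_i\beta$ form a $k$-basis of $I_G$. So the $\theta_i$ are a bimodule basis.
\end{proof}

\section{The ranks for abelian $p$-groups}

In this section, $G$ is an abelian $p$-group of rank $r\geq1$. We show that a spectral sequence for $\tilde H^*(X_G(V))$ is concentrated in one column, so that the ranks are given by an Euler characteristic. We need a relative form of Lemma~\ref{lem:tits}.

\begin{lem}\label{lem:rel}
Let $\cT=\cT(N;A,B)$, and let $0\neq C\leq A$ satisfy $B\cap C=0$. Put $\cT_C=\{M\in\cT:M\cap C\neq0\}$. Then $H_i(\cT,\cT_C)=0$ for $i<d=\dim A-\dim B$.
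\end{lem}

\begin{proof}
For $0\neq y\in C$, the poset $\cT^y=\{M\in\cT:y\in M\}$ is of the same type in $N/ky$, with $d$ replaced by $d-1$. So Lemma~\ref{lem:tits} settles the case $\dim C=1$.

Otherwise write $C=C'\oplus ke$. The poset $\cT_C$ is the union of $\cT_{C'}$ and the $\cT^y$ for $y\in e+C'$. All of these are upward closed, and two distinct $\cT^y$ meet inside $\cT_{C'}$. Hence
\[H_*(\cT_C,\cT_{C'})=\bigoplus_yH_*(\cT^y,\cT^y\cap\cT_{C'}).\]
By induction on $\dim C$, applied in $N/ky$, this vanishes below degree $d-1$. Also $H_*(\cT,\cT_{C'})$ vanishes below degree $d$. The sequence of the triple finishes the proof.
\end{proof}

Put $\Pi=G\oplus V$, and let $\cG$ be the poset of subgroups $\Gamma\leq\Pi$ with $\Gamma\cap V=0$.

\begin{prop}\label{prop:top}
Let $F$ be a contravariant functor from finite abelian $p$-groups to $k$-vector spaces with $F(0)=0$. Then the cochain complex
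\[C^i(F)=\prod_{\Gamma_0<\dots<\Gamma_i\ \mathrm{in}\ \cG}F(\Pi/\Gamma_0)\]
has cohomology only in degree $r$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to subspaces.} Filter the complex by the subgroup $K=\Gamma_0\cap p\Pi$ of $pG$. It suffices to treat each graded piece. The piece for $K$ involves only subgroups containing $K$, and $G/K$ still has rank $r$. So we may divide by $K$ and assume $K=0$.

Let $A$ be the $p$-torsion subgroup of $\Pi$, and put $C=A\cap p\Pi$. The coefficients are now supported on those $\Gamma_0$ with $\Gamma_0\leq A$ and $\Gamma_0\cap C=0$. For such $\Gamma_0$ and any $\Gamma>\Gamma_0$, we have $\Gamma\cap A>\Gamma_0$. Otherwise $p\Gamma$ would be nonzero and would contain a nonzero element of $\Gamma_0\cap C$.

Let $\cG'=\{\Gamma\in\cG:\Gamma\leq A\}$. We have shown that $\Gamma\mapsto\Gamma\cap A$ deforms $\cG_{>\Gamma_0}$ onto $\cG'_{>\Gamma_0}$. Filtering by $\Gamma_0$, we see that restriction to chains in $\cG'$ is a quasi-isomorphism. These chains have length at most $\dim A-\dim V=r$, so there is no cohomology above degree $r$.

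\emph{Step 2: reduction to cofree functors.} Choose a direct summand $\Pi_1\leq\Pi$ with $p$-torsion subgroup $C$ and an elementary abelian complement. For $\Gamma\leq A$ with $\Gamma\cap C=0$, the group $\Pi/\Gamma$ is the pushout of $\Pi_1\leftarrow C\to A/\Gamma$. So the coefficients have the form $E(A/\Gamma)$, extended by zero to those $\Gamma$ with $\Gamma\cap C\neq0$. Here $E$ is a contravariant functor on finite-dimensional vector spaces containing $C$, with morphisms restricting to the identity on $C$. If $C=0$, then $E(0)=0$.

We prove vanishing below degree $r$ for all such $E$. The complex is exact in $E$ and preserves products. Every $E$ embeds in a product of functors
\[E_T=k^{\Hom_C(T,-)},\qquad T\supseteq C,\]
where for $C=0$ we take only functions that vanish on the zero map. By dimension shifting, it suffices to treat $E=E_T$.

\emph{Step 3: the cofree case.} Let $N$ be the pushout of $T\leftarrow C\to A$. A pair consisting of $\Gamma\in\cG'$ and a map $T\to A/\Gamma$ under $C$ is determined by the kernel of the induced map $N\to A/\Gamma$. This identifies the poset of such pairs with $\cT=\cT(N;A,V)$. The complex for $E_T$ computes $H^*(\cT,\cT_C)$ if $C\neq0$, and $\tilde H^*(\cT)$ if $C=0$. Since $V\cap C=0$, these groups vanish below degree $r$ by Lemmas~\ref{lem:rel} and~\ref{lem:tits}.
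\end{proof}

The space $X_G(V)$ is $\hocolim_{\Gamma\in\cG}B(\Pi/\Gamma)$, compatibly with the action of $\GL(V)$. So there is a spectral sequence with $E_1^{i,j}=C^i(H^j)$, where $H^j$ denotes group cohomology. The row $j=0$ has cohomology $k$ in degree $0$, since $\cG$ has a least element. Proposition~\ref{prop:top} applies to the other rows and gives
\begin{equation}\label{eq:top}
\tilde H^{r+j}(X_G(V))\cong\begin{cases}H^r(C^\bullet(H^j))&j>0,\\0&j\leq0.\end{cases}
\end{equation}

Let $\St_n$ be the Steinberg module of $\GL_n(k)$, and let $e_n=\Hom_{\GL_n}(\St_n,-)$, an exact functor. Sankar \cite[Theorem 2]{San} proved that, for every finite $p$-group $G$, there is an equivalence of $\uk$-modules
\[\uk\otimes\uk\simeq\bigoplus_{n\geq0}\uk\otimes\Sigma^n\mathbf{e}_nB_G(k^n)_+,\]
where $\mathbf{e}_n$ denotes the Steinberg summand. For the trivial group this is due to Mitchell--Priddy \cite{MP}. Writing $P$ for Poincar\'e series, we obtain
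\begin{equation}\label{eq:sankar}
P(\A_G^*)=\sum_nt^nP\big(e_nH^*(X_G(k^n))\big),\qquad\A(t)=\sum_nt^nP\big(e_nH^*(Bk^n)\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
For $V=k^n$, put $\chi_n=\sum_{i,j}(-1)^it^j\dim e_nC^i(H^j)$. By \eqref{eq:top},
\[P\big(e_n\tilde H^*(X_G(V))\big)=(-t)^r(\chi_n-\dim e_nk).\]
The space $e_nk$ is one-dimensional for $n\leq1$ and zero otherwise. So \eqref{eq:sankar} gives
\[P(I_G)=(-t)^r\Big(\sum_nt^n\chi_n-1-t\Big).\]
By Theorem~\ref{thm:main}(2), it remains to show that $\sum_nt^n\chi_n=\A(t)\Xi_G(t)$.

A chain in $\cG$ consists of a chain $K=H_0<\dots<H_i=H$ in $G$ and a homomorphism $f\colon H\to V$. Its least element is the graph $\Gamma_{f|K}$. Hall's formula for $\mu$ as an alternating count of chains gives
\[\chi_n=\sum_{K\leq H}\mu(K,H)\,P\Big(e_n\bigoplus_{f\colon H\to V}H^*(\Pi/\Gamma_{f|K})\Big).\]

The $\GL_n$-orbits of maps $f$ correspond, via $K'=\ker f$, to the subgroups $K'\leq H$ with $H/K'$ elementary abelian of rank $l\leq n$. Write $V=V'\oplus V''$ with $V'=\operatorname{im}f$. The stabilizer of $f$ is $J=\Hom(V'',V')\rtimes\GL(V'')$. The restriction of $\St_n$ to the parabolic subgroup preserving $V'$ is induced from the module $\St_l\otimes\St_{n-l}$ of the Levi subgroup (see \cite[Section 2]{San2}). Hence $\St_n|_J$ is a sum of $p^{\binom l2}$ copies of $\mathrm{Ind}_{\GL(V'')}^J\St_{n-l}$. Moreover,
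\[\Pi/\Gamma_{f|K}\cong(G/K\times_{G/H}G/K')\oplus V'',\qquad(g,f(h),v'')\mapsto(g,g-h,v'').\]

An abelian $p$-group of rank $s$ has cohomology with Poincar\'e series $(1-t)^{-s}$. By Frobenius reciprocity, the orbit of $f$ therefore contributes
\[p^{\binom l2}\,(1-t)^{-\rk(G/K\times_{G/H}G/K')}\,P\big(e_{n-l}H^*(BV'')\big).\]
Multiply by $t^n$ and sum over $n$. By \eqref{eq:sankar}, the last factor becomes $t^l\A(t)$. Finally, $\mu(K',H)=(-1)^lp^{\binom l2}$ if $H/K'$ is elementary abelian of rank $l$, and $\mu(K',H)=0$ otherwise. This gives the formula.
\end{proof}

\begin{exmp}
For $G=C_{p^n}$, we get $\Xi_G(t)=1-nt^2/(1-t)^2$, which recovers the ranks in \cite[Theorem 1.6]{Pan}. For $G=C_p^r$, we get
\[\Xi_G(t)=\sum_{j=0}^r\binom rj_p(1-t)^{-r-j}\prod_{i=0}^{j-1}(1-t-p^i)(1-t+p^it),\]
where $\binom rj_p$ is the Gaussian binomial coefficient. For $G=C_2\times C_2$, this yields $\sum_jr_jt^j=t^4+5t^5+15t^6+\cdots$.
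\end{exmp}

We end by returning to the structure ring.

\begin{cor}\label{cor:notfree}
For an abelian $p$-group $G$ of rank $r$, the map $R_G\to\pi_0R_G=\Z$ is an isomorphism on mod $p$ homology in degrees at most $r$. In particular, $R_{C_2^r}$ is not free on an $\mathbb{E}_0$-algebra if $r\geq5$.
\end{cor}

\begin{proof}
By \eqref{eq:top} and Lemmas~\ref{lem:dold} and~\ref{lem:sylow}, we have $\uk^j(\uZ)=0$ for $0<j\leq r+1$. The $R_G$-modules $\Z$ and $k$ correspond to $\uZ$ and $\uk$. Let $M$ be the fiber of $R_G\to\Z$, and suppose that $H_i(M)$ is its lowest nonzero homology group. Then $i\geq1$. Since $k\otimes R_G$ is connective with $\pi_0=k$, we have
\[\uk^{i+1}(\uZ)\cong\pi_{-i}F_{R_G}(M,k)\cong\Hom(H_i(M),k)\neq0.\]
So $i>r$, which proves the first claim.

If $R_G$ is free on an $\mathbb{E}_0$-algebra, then $H_*(R_G)$ is a tensor algebra. For $p=2$, the homology of the spectrum $\Z$ has commuting indecomposable classes in degrees $2$ and $3$. So it does not agree with a tensor algebra through degree $5$.
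\end{proof}

\end{document}
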